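\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{sp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Null-homotopic extensions that are not semi-invertible]
{Null-homotopic $C^*$-extensions that are not semi-invertible, for every ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable $C^*$-algebra $A$ which has, for every non-zero
$C^*$-algebra $B$, an extension by $B\otimes\K$ that is homotopic to zero and
yet is not semi-invertible. We also classify up to homotopy the extensions
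obtained from Wassermann's property T example by inserting arbitrary
multiplicities, for any separable exact stable ideal. This yields a full group
$C^*$-algebra whose homotopy classes of extensions by $\K$ do not form a group.
\end{abstract}

\maketitle

\section*{Introduction}

Outside the nuclear case, an extension of $C^*$-algebras need not have an
inverse in the sense of Brown, Douglas and Fillmore, \cite{BDF}. Two weaker
kinds of inverse have been studied. Let $B$ be stable, and identify an
extension of $A$ by $B$ with its Busby invariant $\tau:A\to Q(B)=M(B)/B$. It is
\emph{semi-invertible} if there are an extension $\tau'$ and an asymptotic
homomorphism $(\varphi_t)_{t\geq0}:A\to M_2(M(B))$, \cite{CH}, such that every
$\varphi_t$ lifts $\tau\oplus\tau'$. Two extensions are \emph{homotopic} if they
are the evaluations at $0$ and $1$ of an extension $A\to Q(C([0,1],B))$.
Homotopy classes form an abelian monoid $\Ext_h(A,B)$, and one can ask for an
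inverse there. A \emph{strong} homotopy is a point-norm continuous path of
$*$-homomorphisms $A\to Q(B)$.

All extensions of a suspension are semi-invertible, \cite{MT2}, and the same is
true for many group $C^*$-algebras, \cite{ST}, \cite{MT3}. On the other hand,
Manuilov and Thomsen showed in \cite{MT} that Wassermann's extension by the
compact operators $\K$, \cite{W}, which is built from the finite-dimensional
irreducible representations $\pi_k$ of a property T group, is not
semi-invertible. They also showed that it has no inverse in $\Ext_h$ once each
$\pi_k$ is repeated $n_k$ times, where $n_k/\dim\pi_k\to\infty$. We strengthen
both results.

Our main result, Theorem \ref{main}, says that non-semi-invertible extensions
exist for \emph{every} non-zero stable ideal, with one fixed quotient, and that
they can be chosen \emph{homotopic to zero}. In particular, suspending the
ideal, or making it contractible, does not restore semi-invertibility. Nor can
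any homotopy invariant detect its failure in general, even for the ideal $\K$.

This should be compared with the fact that semi-invertibility is invariant
under strong homotopy, \cite[Theorem 2.1]{MT3}. Shulman,
\cite[Proposition 53]{Sh}, states that an extension which is not
semi-invertible is not invertible up to homotopy, and concludes that
Wassermann's example needs no multiplicities. Her lifting theorem concerns
point-norm continuous paths of homomorphisms into a quotient, that is, strong
homotopies. For the homotopy relation of \cite{MT}, which is the one used here,
Theorem \ref{main} shows that the implication fails. So Wassermann's example
requires a separate argument.

Our second result, Theorem \ref{retract}, supplies one. It shows that the
sequence $(n_k)$, up to finitely many terms, is a complete homotopy invariant
of these extensions. Hence they are invertible up to homotopy only when $n_k=0$
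for all large $k$. The theorem holds for every separable exact stable ideal,
including ideals with trivial $K$-theory, and it applies to a full group
$C^*$-algebra.

As in \cite{W} and \cite{MT}, the obstructions are Kazhdan projections. The new
ingredient in Section 1 is a quotient algebra in which a finite-dimensional
representation can be deformed into the sum of two others, one of which can be
deformed again. In Section 2 a spectral estimate replaces the $K$-theory used
in \cite{MT}.

\section{A null-homotopic extension which is not semi-invertible}

\subsection{The example}

Let $G$ be a discrete group with property T, and $S$ a finite symmetric
generating set containing the neutral element. Put
$h=\frac1{|S|}\sum_{g\in S}g\in C^*(G)$. There is $\kappa\in(0,1)$ such that
\begin{equation}\label{gap}
\spec(h)\subseteq[-1,1-\kappa]\cup\{1\}.
\end{equation}
The spectral projection $p\in C^*(G)$ of $h$ at $1$ acts in every unitary
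representation as the projection onto the invariant vectors; see \cite{HRV},
\cite{BHV}. Given unitary representations $w$ and $\sigma$ of $G$ in unital
$C^*$-algebras $Z$ and $F$, we write
$$
P(w,\sigma)\in Z\otimes_{\max}F
$$
for the image of $p$ under $g\mapsto w_g\otimes\sigma(g)$. The canonical
unitaries of $C^*(G)$ are denoted by $u_g$.

For the rest of this section $G=\Z^3\rtimes SL_3(\Z)$, which has property T,
\cite{BHV}. The injective endomorphism $\alpha(v,\gamma)=(2v,\gamma)$ has image
of index $8$. Let $t_1,\dots,t_8$ be the elements of $\{0,1\}^3\subset\Z^3$,
with $t_1$ the neutral element. They represent the left cosets of $\alpha(G)$,
so we can write
$$
gt_i=t_{g\cdot i}\,\alpha(c(g,i)),\qquad c(g,i)\in G .
$$
Induction from $\alpha(G)$ to $G$ is described by the unital $*$-homomorphism
$$
\psi:C^*(G)\to M_8(C^*(G)),\qquad
\psi(u_g)=\sum_{i=1}^8e_{g\cdot i,\,i}\otimes u_{c(g,i)} .
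$$

Let $X$ be the set of the seven characters of $\Z^3$ of order $2$. Let
$\varepsilon_0$ be the representation of $G$ on $H_0=\ell^2(X)$ in which $\Z^3$
acts by multiplication and $SL_3(\Z)$ by permutations. Define
$$
\varepsilon_{j+1}=(\id\otimes\varepsilon_j)\circ\psi\quad\text{on}\quad
H_{j+1}=\C^8\otimes H_j,\qquad H=\bigoplus_{j\geq0}H_j .
$$
For $v\in\Z^3$ we have $\psi(u_{2v})=1\otimes u_v$. So if a character $\chi$ of
$\Z^3$ occurs in $\varepsilon_{j+1}$, then $\chi^2$ occurs in $\varepsilon_j$.
By induction,
\begin{equation}\label{order}
\text{every character of $\Z^3$ occurring in $\varepsilon_j$ has order $2^{j+1}$.}
\end{equation}

Put
$$
I=\{x\in C^*(G):\|\varepsilon_j(x)\|\to0\},\qquad W=C^*(G)/I,
$$
and let $w_g\in W$ be the image of $u_g$. The representation
$\bigoplus_j\varepsilon_j$ defines an extension $\tau_W$ of $W$ by $\K=\K(H)$,
of the kind considered by Wassermann. By the definition of $\varepsilon_{j+1}$
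we have $\psi(I)\subseteq M_8(I)$. Hence $\psi$ induces a $*$-homomorphism
$W\to M_8(W)$, also denoted by $\psi$. Our quotient algebra is
$$
A=\left\{f\in C([0,1],M_9(W)):
\begin{array}{l}f(0)=a\oplus0_8,\ \ f(1)=b\oplus\psi(a)\\
\text{for some }a,b\in W\end{array}\right\}.
$$
It is separable. The elements $a=a(f)$ and $b=b(f)$ are determined by $f$, and
there is an exact sequence
\begin{equation}\label{seq}
0\to C_0((0,1),M_9(W))\to A\xrightarrow{(a,b)}W\oplus W\to0 .
\end{equation}

\begin{thm}\label{main}
For every non-zero $C^*$-algebra $B$ there is an extension of $A$ by
$B\otimes\K$ which is homotopic to zero and is not semi-invertible. When $B=\C$
one can take $\tau_W\circ b$.
\end{thm}

The idea is as follows. Moving along the interval deforms $\varepsilon_j\circ a$
into $(\varepsilon_j\circ b)\oplus(\varepsilon_{j+1}\circ a)$. Doing this
infinitely often produces $\bigoplus_j\varepsilon_j\circ b$ from the single
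finite-dimensional representation $\varepsilon_0\circ a$, and this gives the
homotopy. To exclude semi-invertibility we need a Kazhdan projection that
extends across the interval.

Let $\widetilde A$ be defined like $A$, with $C^*(G)$ in place of $W$. Comparing
\eqref{seq} with the corresponding sequence for $\widetilde A$ shows that the
natural map $\widetilde A\to A$ is surjective. Its kernel $J$ consists of the
functions in $\widetilde A$ with values in $M_9(I)$. We write $\tilde x$ for an
arbitrary lift of $x\in A$.

\subsection{The homotopy}

We view $M(C[0,1]\otimes\K)$ as the algebra of bounded $*$-strongly continuous
functions $[0,1]\to\LL(H)$.

\begin{lem}\label{theta}
There is a linear $*$-preserving contraction
$\Theta=(\Theta_s)_{s\in[0,1]}:\widetilde A\to M(C[0,1]\otimes\K)$ such that
\begin{enumerate}
\item[(i)] $\Theta_0=0$ and $\Theta_1(f)=\bigoplus_j\varepsilon_j(b(f))$;
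\item[(ii)] $\Theta(ff')-\Theta(f)\Theta(f')$ and $\Theta(z)$ belong to
$C_0(0,1]\otimes\K$ for all $f,f'\in\widetilde A$ and $z\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the parameter interval $[-1,\infty]$ instead of $[0,1]$. For an integer
$j\geq0$ and $r\in[0,1]$ put
$$
\theta_{j+r}(f)=\varepsilon_0(b(f))\oplus\dots\oplus\varepsilon_{j-1}(b(f))
\oplus(\id\otimes\varepsilon_j)(f(r))\oplus0 .
$$
Here $(\id\otimes\varepsilon_j)(f(r))$ acts on
$\C^9\otimes H_j=H_j\oplus H_{j+1}$. It equals $\varepsilon_j(a(f))\oplus0$ at
$r=0$, and $\varepsilon_j(b(f))\oplus\varepsilon_{j+1}(a(f))$ at $r=1$. The
definitions therefore agree at the integers, and $(\theta_s)_{s\in[0,\infty)}$
is a point-norm continuous path of $*$-homomorphisms $\widetilde A\to\K$.

Put $\theta_\infty(f)=\bigoplus_j\varepsilon_j(b(f))$. For $s\geq j$ the
operators $\theta_s(f)$ and $\theta_\infty(f)$ agree on
$H_0\oplus\dots\oplus H_{j-1}$. So $\theta_s(f)\to\theta_\infty(f)$
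$*$-strongly. If $z\in J$, then
$$
\|\theta_{j+r}(z)-\theta_\infty(z)\|\leq
\|(\id\otimes\varepsilon_j)(z(r))\|+\sup_{i\geq j}\|\varepsilon_i(b(z))\| .
$$
This tends to $0$ as $j\to\infty$, uniformly in $r$, because $z([0,1])$ is a
compact subset of $M_9(I)$. Thus $s\mapsto\theta_s(z)$ is a norm continuous
$\K$-valued function on $[0,\infty]$.

Finally, put $\theta_s=(1+s)\theta_0$ for $s\in[-1,0]$. Multiplicativity fails
only for $-1<s<0$, and there all the values are norm continuous and of finite
rank. Reparametrizing gives $\Theta$.
\end{proof}

Let $c$ be a positive contraction in a $C^*$-algebra $B$. The map
$f\otimes k\mapsto f(c)\otimes k$ is a non-degenerate $*$-homomorphism
$C[0,1]\otimes\K\to M(B\otimes\K)$. It extends to
$$
\gamma_c:M(C[0,1]\otimes\K)\to M(B\otimes\K),
$$
and $\gamma_c$ maps $C_0(0,1]\otimes\K$ into $B\otimes\K$. By Lemma \ref{theta},
\begin{equation}\label{tauc}
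\tau_c(x)=\gamma_c(\Theta(\tilde x))+B\otimes\K
\end{equation}
defines an extension of $A$ by $B\otimes\K$. Apply the same construction to the
element $s\mapsto sc$ of $C([0,1],B)$. The result is a homotopy between $\tau_c$
and $\tau_0$, and $\tau_0=0$ since $\Theta_0=0$. Hence
\begin{equation}\label{null}
\tau_c\text{ is homotopic to zero.}
\end{equation}
For $B=\C$ and $c=1$ we have $\tau_c=\tau_W\circ b$.

\subsection{A Kazhdan projection along the interval}

The next lemma is a form of Frobenius reciprocity. We write $\sim$ for
Murray--von Neumann equivalence.

\begin{lem}\label{frob}
Let $\sigma$ be a unitary representation of $G$ in a unital $C^*$-algebra $F$.
Then $(\psi\otimes\id)(P(w,\sigma))\sim P(w,\sigma\circ\alpha)\oplus0_7$ in
$M_8(W\otimes_{\max}F)$.
\end{lem}

\begin{proof}
Represent $W\otimes_{\max}F$ faithfully and unitally on a Hilbert space, and
regard $w_g$ and $\sigma(g)$ as commuting unitaries there. The range of
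$(\psi\otimes\id)(P(w,\sigma))$ consists of the tuples $(\xi_i)_{i=1}^8$ with
\begin{equation}\label{inv}
\xi_{g\cdot i}=w_{c(g,i)}\sigma(g)\xi_i\qquad\text{for all $g$ and $i$.}
\end{equation}
Taking $i=1$ and $g\in\alpha(G)$ shows that $\xi_1$ lies in the range of
$P'=P(w,\sigma\circ\alpha)$. Taking $i=1$ and $g=t_k$ gives
$\xi_k=\sigma(t_k)\xi_1$. Conversely, if $P'\xi_1=\xi_1$ and
$\xi_k=\sigma(t_k)\xi_1$ for all $k$, then
$$
w_{c(g,i)}\sigma(g)\xi_i
=\sigma(t_{g\cdot i})\,w_{c(g,i)}\sigma(\alpha(c(g,i)))\,\xi_1=\xi_{g\cdot i},
$$
which is \eqref{inv}. So $8^{-1/2}\sum_ie_{i1}\otimes\sigma(t_i)P'$ is a partial
isometry implementing the equivalence.
\end{proof}

For unital $C^*$-algebras $D_l$, $l\geq0$, with product $D=\prod_lD_l$, there is
a $*$-homomorphism
$$
\Lambda:A\otimes_{\max}D\to
\prod_l\bigl(\LL(H_l)\otimes D_l\bigr)\Big/\bigoplus_l\bigl(\LL(H_l)\otimes D_l\bigr)
$$
which sends $x\otimes(d_l)_l$ to the class of
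$(\varepsilon_l(b(\tilde x))\otimes d_l)_l$.

\begin{lem}\label{proj}
One can choose the algebras $D_l$ and a projection $q\in A\otimes_{\max}D$ so
that $\Lambda(q)\neq0$, while the image $q_l$ of $q$ in $A\otimes_{\max}D_l$ is
zero for every $l$.
\end{lem}

\begin{proof}
Let $\overline\varepsilon_l$ be the contragredient of $\varepsilon_l$, and put
$$
\sigma_l=\bigoplus_{k\geq0}\overline\varepsilon_l\circ\alpha^k,\qquad
F_l=\LL\bigl(\ell^2(\Z_{\geq0})\otimes\overline H_l\bigr),\qquad D_l=M_2(F_l).
$$
Let $F=\prod_lF_l$, so that $D=M_2(F)$, and let $\sigma=(\sigma_l)_l$. Let
$s\in F$ be the isometry which acts in each coordinate as the unilateral shift
on $\ell^2(\Z_{\geq0})$. Then $\sigma(g)s=s\sigma(\alpha(g))$, and $ss^*$
commutes with $\sigma(G)$. In $W\otimes_{\max}F$ consider the projections
$$
P=P(w,\sigma),\qquad R=P\cdot(1\otimes(1-ss^*)).
$$
We have $P-R=(1\otimes s)P(w,\sigma\circ\alpha)(1\otimes s^*)\sim
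P(w,\sigma\circ\alpha)$. By Lemma \ref{frob},
$$
P\oplus0_8\ \sim\ R\oplus(\psi\otimes\id)(P)
\qquad\text{in }M_9(W\otimes_{\max}F).
$$
Equivalent projections become homotopic in $2\times2$ matrices. Place $P$ and
$R$ in the upper left corner of $W\otimes_{\max}D=M_2(W\otimes_{\max}F)$. We
obtain a continuous path $q$ of projections in $M_9(W\otimes_{\max}D)$ with
$$
q(0)=P\oplus0_8,\qquad q(1)=R\oplus(\psi\otimes\id)(P).
$$

Since $\otimes_{\max}$ is exact, \eqref{seq} and the five lemma identify
$A\otimes_{\max}D$ with the algebra of functions
$f\in C([0,1],M_9(W\otimes_{\max}D))$ satisfying $f(0)=a\oplus0_8$ and
$f(1)=b\oplus(\psi\otimes\id)(a)$ for some $a,b\in W\otimes_{\max}D$. The same
holds for each $D_l$. Thus $q\in A\otimes_{\max}D$, and $(b\otimes\id)(q)=R$.

Fix $l$. By \eqref{order}, $\overline\varepsilon_l\circ\alpha^k$ is independent
of $k$ for $k\geq l+1$. So $\sigma_l(G)$ generates a finite-dimensional algebra
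$N_l$, and $P(u,\sigma_l)\in C^*(G)\otimes N_l$. The characters of $\Z^3$
occurring in $\sigma_l$ have order at most $2^{l+1}$. By \eqref{order} again,
$\varepsilon_j\otimes\sigma_l$ has no non-zero invariant vector when $j>l$. It
follows that the coefficients of $P(u,\sigma_l)$ with respect to a basis of
$N_l$ lie in $I$, so that $P(w,\sigma_l)=0$. Therefore $q_l$ is a continuous
path of projections starting at $0$, and $q_l=0$.

Finally, $R$ is the image of
$P(u,\sigma)(1\otimes(1-ss^*))\in C^*(G)\otimes_{\max}F$. Hence $\Lambda(q)$ is
represented by the sequence whose $l$-th term is the projection onto the
invariant vectors of $\varepsilon_l\otimes\overline\varepsilon_l$. None of these
projections is zero, so $\Lambda(q)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The continuity argument in the following lemma is adapted from \cite{MT}.

\begin{lem}\label{obstr}
Let $(\varphi_t):A\to\LL(\mathcal H)$ be an asymptotic homomorphism. There is
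$t_0$ for which no sequence of isometries $V_l:H_l\to\mathcal H$ satisfies
\begin{equation}\label{compr}
\lim_{l\to\infty}
\bigl\|V_l^*\varphi_{t_0}(x)V_l-\varepsilon_l(b(\tilde x))\bigr\|=0
\qquad\text{for all }x\in A .
\end{equation}
\end{lem}

\begin{proof}
Take $D_l$ and $q$ from Lemma \ref{proj}. Choose a self-adjoint element
$y=\sum_{i=1}^mx_i\otimes d_i$ of $A\odot D$ with $\|y-q\|_{\max}<1/5$, and put
$$
y_t=\operatorname{Re}\sum_{i=1}^m\varphi_t(x_i)\otimes d_i
\in\LL(\mathcal H)\otimes_{\min}D .
$$
The asymptotic homomorphism induces a $*$-homomorphism
$$
A\otimes_{\max}D\to
C_b\bigl([0,\infty),\LL(\mathcal H)\otimes_{\min}D\bigr)\big/
C_0\bigl([0,\infty),\LL(\mathcal H)\otimes_{\min}D\bigr)
$$
which sends $y$ to the class of $(y_t)$. This class is within distance $1/5$ of
a projection. So there is $t_0$ such that
$$
\spec(y_t)\subseteq(-\tfrac14,\tfrac14)\cup(\tfrac34,\tfrac54)
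\qquad\text{for }t\geq t_0 .
$$

Let $y_{t,l}$ be the image of $y_t$ in $\LL(\mathcal H)\otimes_{\min}D_l$. For
$t\geq t_0$ the number $\|y_{t,l}\|$ avoids $[1/4,3/4]$, and it depends
continuously on $t$. Since $q_l=0$, the analogous $*$-homomorphism on
$A\otimes_{\max}D_l$ shows that $\limsup_{t\to\infty}\|y_{t,l}\|<1/5$. It
follows that $\|y_{t_0,l}\|<1/4$ for \emph{every} $l$.

If \eqref{compr} holds, the sequence
$\bigl((V_l\otimes1)^*y_{t_0,l}(V_l\otimes1)\bigr)_l$ represents $\Lambda(y)$.
Then $\|\Lambda(y)\|\leq1/4$. This is impossible, since $\Lambda(q)$ is a
non-zero projection and $\|y-q\|_{\max}<1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a positive $c\in B$ of norm one. By \eqref{null}, it suffices to show
that $\tau_c$ is not semi-invertible. Suppose that
$(\varphi_t):A\to M_2(M(B\otimes\K))$ is an asymptotic homomorphism consisting
of lifts of $\tau_c\oplus\tau'$.

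Let $(\rho,\mathcal H_0,\eta)$ be the GNS triple of a state on $B$ taking the
value $1$ at $c$. Then $\rho(c)\eta=\eta$. Use $\rho\otimes\id$ to let
$M(B\otimes\K)$ act on $\mathcal H_0\otimes H$, and define
$U:H\to\mathcal H_0\otimes H$ by $U\xi=\eta\otimes\xi$. Then
$$
U^*(B\otimes\K)U\subseteq\K,\qquad
U^*\gamma_c(m)U=m(1)\quad\text{for }m\in M(C[0,1]\otimes\K).
$$
Both assertions are clear on simple tensors, and they extend by norm continuity
and strict continuity, respectively.

By \eqref{tauc}, the upper left entry of $\varphi_t(x)$ differs from
$\gamma_c(\Theta(\tilde x))$ by an element of $B\otimes\K$. Its compression by
$U$ is therefore a compact perturbation of
$\Theta_1(\tilde x)=\bigoplus_l\varepsilon_l(b(\tilde x))$. So the isometries
$$
V_l:H_l\to(\mathcal H_0\otimes H)^2,\qquad V_l\xi=(U\xi,0),
$$
satisfy \eqref{compr} for every $t_0$. This contradicts Lemma \ref{obstr}.
\end{proof}

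\subsection{Some remarks}

Theorem \ref{main} applies to $B=C_0(0,1]$ and to $B=C_0(\mathbb R)$. In
contrast, every extension with contractible or suspended quotient is
semi-invertible; see \cite{MT3} and the references there.

By \cite[Theorem 2.1]{MT3}, no extension having $\tau_W\circ b$ as a direct
summand is strongly homotopic to a split extension. The path in Lemma
\ref{theta} is far from being a strong homotopy: in the Calkin algebra it
vanishes for all $s<1$ and jumps at $s=1$.

The equivalence $P-R\sim(\psi\otimes\id)(P)$ shifts a family of Kazhdan
projections through representations of growing dimension. A related shift was
used by Ozawa, \cite{O}, to find proper isometries in tensor products, and it
suggested this step. Induction is used here so that the shift exists in the
maximal tensor product.

\section{Multiplicities and homotopy invertibility}

\subsection{Wassermann's extension with arbitrary multiplicities}

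Now let $G$ be any discrete property T group having a sequence $(\pi_k,H_k)$ of
pairwise inequivalent finite-dimensional irreducible representations. We keep
the notation $S$, $h$, $\kappa$, $p$. A property T group has only finitely many
irreducible representations of each finite dimension, \cite{Wa}, \cite{W}, so
$d_k=\dim H_k\to\infty$.

Let $A'$ be a quotient of $C^*(G)$, with canonical unitaries $w_g$. We call it
\emph{adapted} to $(\pi_k)$ if
\begin{enumerate}
\item[(a)] $\|\pi_k(x)\|\to0$ for each $x$ in the kernel of $C^*(G)\to A'$;
\item[(b)] $P(w,\overline\pi_k)=0$ in $A'\otimes\LL(\overline H_k)$ for every $k$.
\end{enumerate}
Wassermann's algebra $C^*(G)/\{x:\|\pi_k(x)\|\to0\}$, which is the quotient in
both theorems of \cite{MT}, is adapted. Indeed, (b) holds because
$(\pi_j\otimes\overline\pi_k)(p)=0$ for $j\neq k$.

Let $V(B)$ be the monoid of Murray--von Neumann classes of projections in
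$B\otimes\K$. Let $V_\infty(B)$ be the monoid of sequences in $V(B)$, where two
sequences are identified if they agree from some point on. If $r=(r_k)$ is a
sequence of projections in $B\otimes\K$, then by (a) the $*$-homomorphism
$$
C^*(G)\ni x\mapsto\sum_kr_k\otimes\pi_k(x)
\in M\Bigl(B\otimes\K\otimes\K\bigl(\textstyle\bigoplus_kH_k\bigr)\Bigr)
$$
defines an extension $\tau_r$ of $A'$ by $B\otimes\K$.

\begin{thm}\label{retract}
Let $A'$ be adapted to $(\pi_k)$, and let $B$ be separable and exact. There are
monoid homomorphisms
$$
V_\infty(B)\xrightarrow{\ \iota\ }\Ext_h(A',B\otimes\K)
\xrightarrow{\ \mu\ }V_\infty(B)
$$
such that $\iota([r])=[\tau_r]$ and $\mu\circ\iota=\id$. In particular, $\tau_r$
and $\tau_{r'}$ are homotopic if and only if $r_k\sim r_k'$ for all large $k$,
and $\tau_r$ is invertible up to homotopy if and only if $r_k=0$ for all large
$k$.
\end{thm}

When $B=\C$ and $r_k$ has rank $n_k$, the extension $\tau_r$ is the one defined
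by $\bigoplus_kn_k\cdot\pi_k$. So no growth condition on $(n_k)$ is needed.

\subsection{A spectral gap}

We use Kirchberg's characterization of exactness: if
$B\subseteq\LL(\mathcal H)$ is exact, the inclusion is a point-norm limit of
compositions of completely positive contractions
$B\to M_n(\C)\to\LL(\mathcal H)$; see \cite[Section 3.9]{BO}.

\begin{lem}\label{small}
Let $B$ be exact, and let $b_g\in B$, $g\in S$, be contractions with
$b_{g^{-1}}=b_g^*$. Put $Y_k=\frac1{|S|}\sum_{g\in S}b_g\otimes\overline\pi_k(g)$.
Then $\limsup_k\max\spec(Y_k)\leq1-\kappa/4$.
\end{lem}

\begin{proof}
Completely positive contractions preserve the hypotheses on the $b_g$, and they
preserve the inequality $Y_k\leq1-\kappa/4$. By exactness it therefore suffices
to prove this inequality when $B=M_n(\C)$ and $d_k\geq2n$.

Identify $\C^n\otimes\overline H_k$ with the Hilbert--Schmidt operators
$H_k\to\C^n$. Let $\xi$ be a unit vector, with polar decomposition $\xi=v\rho$.
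Put $b'_g=v^*b_gv$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\langle(b_g\otimes\overline\pi_k(g))\xi,\xi\rangle|
&=\bigl|\Tr\bigl(\rho^{1/2}b'_g\rho^{1/2}\cdot\rho^{1/2}\pi_k(g)^*\rho^{1/2}\bigr)\bigr|\\
&\leq\Tr({b'_g}^*\rho b'_g\rho)^{1/2}\,\Tr(\pi_k(g)\rho\pi_k(g)^*\rho)^{1/2}\\
&\leq\langle(\pi_k\otimes\overline\pi_k)(g)\rho,\rho\rangle^{1/2}.
\end{align*}
By Schur's lemma the invariant vectors of $\pi_k\otimes\overline\pi_k$ are the
multiples of the unit vector $\Omega=d_k^{-1/2}1$. Since $\rho$ has rank at most
$n$ and $\|\rho\|_2=1$, we have
$|\langle\rho,\Omega\rangle|^2\leq n/d_k\leq1/2$. Concavity of the square root
and \eqref{gap} now give
$$
\langle Y_k\xi,\xi\rangle\leq
\langle(\pi_k\otimes\overline\pi_k)(h)\rho,\rho\rangle^{1/2}
\leq(1-\kappa/2)^{1/2}\leq1-\kappa/4 .\qedhere
$$
\end{proof}

Let $\tau:A'\to Q(B)$ be an extension. Choose contractions $T_g\in M(B)$,
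$g\in S$, which lift $\tau(w_g)$ and satisfy $T_{g^{-1}}=T_g^*$. Put
$$
X_k=\frac1{|S|}\sum_{g\in S}T_g\otimes\overline\pi_k(g),\qquad
\lambda=1-\kappa/8 .
$$

\begin{lem}\label{mult}
If $B$ is exact, then for all large $k$ we have $\lambda\notin\spec(X_k)$, and
$Q_k=1_{(\lambda,\infty)}(X_k)$ is a projection in
$B\otimes\LL(\overline H_k)$.
\end{lem}

\begin{proof}
Let $D=\prod_k\LL(\overline H_k)$ and $\overline\pi=(\overline\pi_k)_k$. Put
$$
X=\frac1{|S|}\sum_{g\in S}T_g\otimes\overline\pi(g)\in M(B)\otimes_{\min}D .
$$
The image of $X$ modulo $B\otimes_{\min}D$ is the image of $h$ under a
$*$-homomorphism defined on $C^*(G)$. Let $f:\mathbb R\to[0,1]$ be continuous,
supported in $(1-\kappa,1)$, with $f(\lambda)=1$. By \eqref{gap},
$f(X)\in B\otimes_{\min}D$. So for $\delta=\kappa/25$ there is a positive
contraction $e\in B$ such that
$$
\|(e\otimes1)f(X_k)-f(X_k)\|<\delta\qquad\text{for all }k .
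$$

Suppose that $\lambda\in\spec(X_k)$. Extend the character of $C^*(1,X_k)$ given
by evaluation at $\lambda$ to a state $\omega$ of
$M(B)\otimes\LL(\overline H_k)$. Then $f(X_k)$ is in the multiplicative domain
of $\omega$, and $\omega(f(X_k))=1$. For $Y_k=(e\otimes1)X_k(e\otimes1)$ we get
$$
\omega(Y_k)=\omega\bigl(f(X_k)Y_kf(X_k)\bigr)
\geq\omega\bigl(f(X_k)X_kf(X_k)\bigr)-2\delta=\lambda-2\delta .
$$
Lemma \ref{small}, with $b_g=eT_ge$, gives $\omega(Y_k)\leq1-\kappa/4+\delta$ if
$k$ is large. Together these say that $\kappa/8\leq3\delta$, which is false. So
$\lambda\notin\spec(X_k)$ for all large $k$.

By (b) and \eqref{gap}, the image of $X_k$ in $Q(B)\otimes\LL(\overline H_k)$
has its spectrum in $[-1,1-\kappa]$. Hence $Q_k$ maps to zero there.
\end{proof}

\subsection{Proof of Theorem \ref{retract}}

For an extension $\tau$ of $A'$ by $B\otimes\K$, let $\mu(\tau)\in V_\infty(B)$
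be the class of the sequence $([Q_k])$ given by Lemma \ref{mult}.

The algebra $C([0,1],B\otimes\K)$ is exact, so the lemma also applies to a
homotopy of extensions. For all large $k$ it yields a norm continuous path of
projections in $B\otimes\K\otimes\LL(\overline H_k)$, and the endpoints of this
path are equivalent. Applied to the constant homotopy, with the lifts
$(1-s)T_g+sT'_g$, this shows that $\mu(\tau)$ does not depend on the lifts.
Applied to an arbitrary homotopy, it shows that $\mu$ is defined on $\Ext_h$.
Taking direct sums of lifts shows that $\mu$ is additive.

Next, suppose that $v$ is a partial isometry in the corona algebra with
$v^*v\tau(\cdot)=\tau(\cdot)$. Conjugation by the column
$(\cos\theta\,v^*v,\ \sin\theta\,v)$, $0\leq\theta\leq\pi/2$, connects
$\tau\oplus0$ to $0\oplus v\tau(\cdot)v^*$. So $\tau$ and $v\tau(\cdot)v^*$ have
the same class in $\Ext_h$. If $r_k=v_k^*v_k$ and $r_k'=v_kv_k^*$ for all large
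$k$, we apply this to the class of $\sum_kv_k\otimes1_{H_k}$ and find that
$\iota$ is well defined. It is additive, because $\tau_{r\oplus r'}$ and
$\tau_r\oplus\tau_{r'}$ are conjugate.

For $\tau_r$ take $T_g=\sum_jr_j\otimes\pi_j(g)$. By \eqref{gap} and Schur's
lemma,
$$
Q_k=\sum_jr_j\otimes(\pi_j\otimes\overline\pi_k)(p)
=r_k\otimes(\text{a rank one projection}).
$$
Thus $\mu\circ\iota=\id$. Finally, a sum of two classes in $V(B)$ vanishes only
if both do, so $0$ is the only invertible element of $V_\infty(B)$. \qed

\subsection{Applications and remarks}

Ioana, Spaas and Wiersma, \cite{ISW}, used projective representations with
cocycles tending to $1$ to disprove lifting properties of full group
$C^*$-algebras. Representations of this kind give adapted quotients.

\begin{cor}
Let $\Gamma=(\Z^3\oplus\Z^3)\rtimes SL_3(\Z)$, where $\gamma$ acts by
$\gamma\oplus(\gamma^T)^{-1}$. For every separable exact $B$, the monoid
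$V_\infty(B)$ is a retract of $\Ext_h(C^*(\Gamma),B\otimes\K)$. In particular,
$\Ext_h(C^*(\Gamma),\K)$ is not a group.
\end{cor}

\begin{proof}
Let $N=\Z^3\times\Z^3\times\Z$, with the product
$$
(x,y,m)(x',y',m')=(x+x',\,y+y',\,m+m'+\langle x,y'\rangle).
$$
Let $G=N\rtimes SL_3(\Z)$, where the action on $m$ is trivial. Then
$z=(0,0,1)$ is central and $G/\langle z\rangle=\Gamma$. The $x$- and
$y$-coordinates give two subgroups of $G$ isomorphic to $\Z^3\rtimes SL_3(\Z)$.
Every power of $z$ is a commutator of an element of one with an element of the
other. So $G$ is a product of finitely many subgroups with property T, and
therefore has property T.

For $k\geq2$ put $\zeta=e^{2\pi i/k}$, and let $G$ act on
$\ell^2((\Z/k\Z)^3)$ by
$$
(\pi_k(x,y,m)\xi)(n)=\zeta^{m+\langle y,n\rangle}\xi(n+x),\qquad
(\pi_k(\gamma)\xi)(n)=\xi(\gamma^{-1}n).
$$
This representation is irreducible, already on $N$, and has dimension $k^3$.
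The kernel of $C^*(G)\to C^*(\Gamma)$ is generated by $u_z-1$, and
$\pi_k(z)=e^{2\pi i/k}\to1$. This gives (a). Condition (b) holds because
$w_z\otimes\overline\pi_k(z)$ is a scalar different from $1$. Now apply Theorem
\ref{retract}.
\end{proof}

The ideal need not contain a projection if we allow the quotient to depend on
it.

\begin{cor}\label{compact}
Let $A'$ be adapted and let $B$ be separable and exact. Suppose that the
primitive ideal space of $B$ has a non-empty compact open subset, as is the case
when $B$ is simple. Then $\Ext_h(A'\otimes_{\max}B,B\otimes\K)$ is not a group.
\end{cor}

\begin{proof}
The algebra $B\otimes\mathcal O_2$ is exact and purely infinite, \cite{KR}, and
has the same primitive ideal space as $B$. In a separable purely infinite
$C^*$-algebra, the ideal corresponding to a compact open set is generated by a
projection, \cite[Proposition 2.7]{PR}. So $B\otimes\mathcal O_2$ contains a
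projection $r_0\neq0$.

Take the maximal tensor product of $B$ with the extension of $A'$ by $\K$
defined by $\bigoplus_k\pi_k$, and suppose that the result is invertible up to
homotopy. Tensor it, its inverse and the homotopy with $\mathcal O_2$, and
restrict to $A'\otimes r_0$. This shows that $\tau_{(r_0,r_0,\dots)}$ is
invertible in $\Ext_h(A',B\otimes\mathcal O_2\otimes\K)$, contrary to Theorem
\ref{retract}.
\end{proof}

Exactness cannot be omitted from Theorem \ref{retract}. Let
$\pi=\bigoplus_k\pi_k$, $J_0=\bigoplus_k\LL(H_k)$ and $E=\pi(C^*(G))+J_0$. Take
$B=E$, and let $r_k\in\LL(H_k)$ have rank one. The lift defining $\tau_r$ is
then left multiplication by $\pi(x)$ on the Hilbert $E$-module
$\bigoplus_kr_kE\otimes H_k\cong J_0$. Consider the Hilbert $C([0,1],E)$-module
$$
\{\xi\in C([0,1],E):\xi(1)\in J_0\}.
$$
By Kasparov's stabilization theorem, \cite{K}, it is a direct summand of the
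standard module. Left multiplication by $\pi(x)$ is compact on it when $x$ is in
the kernel of $C^*(G)\to A'$, so we obtain a homotopy of extensions. Its fibre
at $0$ is the module $E$, on which every operator is compact. Hence $\tau_r$ is
homotopic to zero, although no $r_k$ vanishes.

Theorem \ref{main} settles which ideals admit non-semi-invertible extensions.
The corresponding question for homotopy invertibility has a different answer:
if $B$ is separable and contractible, pushing an extension forward along a
contraction shows that it is homotopic to zero. Corollary \ref{compact} gives a
sufficient condition on $B$ for the existence of an extension without a homotopy
inverse. We do not know whether this condition is also necessary when $B$ is
nuclear.

\begin{thebibliography}{MT3}

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette,
\emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

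\bibitem[BDF]{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore,
\emph{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. 105 (1977).

\bibitem[BO]{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-Algebras and
Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

\bibitem[CH]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes
asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris 311 (1990).

\bibitem[HRV]{HRV} P. de la Harpe, A. G. Robertson and A. Valette, \emph{On the
spectrum of the sum of generators for a finitely generated group}, Israel J.
Math. 81 (1993).

\bibitem[ISW]{ISW} A. Ioana, P. Spaas and M. Wiersma, \emph{Cohomological
obstructions to lifting properties for full group $C^*$-algebras},
arXiv:2006.01874.

\bibitem[K]{K} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of
Stinespring and Voiculescu}, J. Operator Theory 4 (1980).

\bibitem[KR]{KR} E. Kirchberg and M. R{\o}rdam, \emph{Non-simple purely infinite
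$C^*$-algebras}, Amer. J. Math. 122 (2000).

\bibitem[MT]{MT} V. Manuilov and K. Thomsen, \emph{On the lack of inverses to
$C^*$-extensions related to property T groups}, arXiv:math/0501412.

\bibitem[MT2]{MT2} V. Manuilov and K. Thomsen, \emph{Semi-invertible extensions
and asymptotic homomorphisms}, arXiv:math/0310491.

\bibitem[MT3]{MT3} V. Manuilov and K. Thomsen, \emph{Semi-invertible extensions
of $C^*$-algebras}, arXiv:1005.1999.

\bibitem[O]{O} N. Ozawa, \emph{The hyperfinite $\mathrm{II}_1$ factor is not
quasidiagonal}, arXiv:2609.08892.

\bibitem[PR]{PR} C. Pasnicu and M. R{\o}rdam, \emph{Purely infinite
$C^*$-algebras of real rank zero}, J. reine angew. Math. 613 (2007).

\bibitem[ST]{ST} J. A. Seebach and K. Thomsen, \emph{Extensions of the reduced
group $C^*$-algebra of a free product of amenable groups}, arXiv:0902.3375.

\bibitem[Sh]{Sh} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms,
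and traces}, arXiv:2508.00125.

\bibitem[Wa]{Wa} P. S. Wang, \emph{On isolated points in the dual spaces of
locally compact groups}, Math. Ann. 218 (1975).

\bibitem[W]{W} S. Wassermann, \emph{$C^*$-algebras associated with groups with
Kazhdan's property T}, Ann. of Math. 134 (1991).

\end{thebibliography}

\end{document}
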